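\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,mdframed}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\title{Exceptional times for the monokineticity of strongly singular alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
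\subjclass{35Q83, 35D30, 35Q70, 28A78}
\keywords{Cucker-Smale model, monokinetic solutions, singular interactions, Beurling-Carleson sets, Hausdorff dimension}

\begin{document}

\begin{abstract}
By a theorem of Fabisiak and Peszek, weak measure-valued solutions to the kinetic Cucker-Smale equation with weight $|x|^{-\alpha}$, $\alpha\ge d$, are monokinetic at almost every time. We describe the set of the remaining times. First, we prove that it is a countable union of compact null sets whose gaps satisfy $\sum\ell_j^{1/(\alpha-d+1)}<\infty$ if $\alpha>d$, and the Beurling-Carleson condition $\sum\ell_j\log(1/\ell_j)<\infty$ if $\alpha=d$. Second, for $d\ge2$ and $\max\{d,3\}\le\alpha<d+2$, we prove the converse: every such union is exactly the exceptional set of some weak solution. The resulting bound $1/(\alpha-d+1)$ on the Hausdorff dimension is attained for all $d\ge2$ and $\alpha\ge\max\{d,3\}$. Finally, for $d+1\le\alpha<d+2$, a solution is monokinetic at every time at which its density is square integrable.
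\end{abstract}

\maketitle

\section{Introduction}

In the Cucker-Smale (CS) model \cite{CS} each agent relaxes its velocity towards those of the others, at a rate that depends on their distance. If this rate is $|x-x'|^{-\alpha}$ with $\alpha\ge1$, then the agents never collide \cite{CCMP}. A large crowd is described by its distribution $\mu_t(x,v)$ in position and velocity, which solves the kinetic equation
\begin{equation}\label{meso}
\partial_t\mu+v\cdot\nabla_x\mu+\Div_v(F(\mu)\mu)=0,\qquad
F(\mu)(t,x,v)=\int_{\R^{2d}}\frac{v'-v}{|x-x'|^{\alpha}}\dd\mu_t(x',v').
\end{equation}
We work in the strongly singular range and write
$$\gamma:=\alpha-d\ge0,\qquad \beta:=\frac1{\alpha-d+1}.$$

{\sc Fabisiak and Peszek} \cite{FP} discovered that in this range weak solutions of \eqref{meso} have only one velocity at each position, for almost every time. This is enough to close the macroscopic equations, but it says nothing about any particular time. For instance, it leaves open whether a solution can start from a non-monokinetic datum, cf.\ \cite[Remark 1.5]{FP}.

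Our goal is to replace ``almost every time'' by an exact description. We have three main results. The first is a general monokineticity theorem, which restricts the exceptional times by a condition on the gaps between them. The second applies it to \eqref{meso} and sharpens it for square integrable densities. The third shows that the gap condition is also sufficient.

\subsection{Monokineticity}
Let $\{\mu_t\}_{t\in[0,T]}$ be a measurable family of probability measures supported in $B(M)\times B(M)\subset\R^{2d}$. We denote the local density and momentum by
$$\rho_t:=\int_{\R^d_v}\dd\mu_t,\qquad m_t:=\int_{\R^d_v}v\dd\mu_t=u(t,\cdot)\rho_t .$$

\begin{mdframed}
The measure $\mu_t$ is \emph{monokinetic} if $v=u(t,x)$ for $\mu_t$-a.a.\ $(x,v)$. The \emph{exceptional set} of the family is
$$\cT[\mu]:=\{t\in[0,T]:\ \mu_t\text{ is not monokinetic}\}.$$
\end{mdframed}

Building on {\sc Jabin and Rey} \cite{JR}, the main theorem of \cite{FP} asserts that $\cT[\mu]$ is Lebesgue null if
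\begin{equation}\label{diss}
\int_0^TD_q[\mu_t]\dd t<\infty,\qquad D_q[\mu_t]:=\int_{\{x\ne x'\}}\frac{|v-v'|^q}{|x-x'|^\alpha}\dd[\mu_t\otimes\mu_t],
\end{equation}
with $q=\alpha+2$, and if two conditions hold: local preservation of mass (MP) and a weak form of continuity in time (SF). These two conditions have to be changed. Indeed, the constant family
\begin{equation}\label{hot}
\mu_t=\delta_0(x)\otimes\tfrac12(\delta_{e_1}+\delta_{-e_1})(v)
\end{equation}
satisfies both of them and has $D_q=0$, but it is never monokinetic. We use the following hypothesis instead.

\begin{description}
\item[(BL) Balance laws] There is a measurable family of matrix-valued measures $\St_t$ on $\R^d$, without atoms, such that $\int_0^T|\St_t|\dd t<\infty$ and, in distributions,
$$\partial_t\rho+\Div m=0,\qquad \partial_tm+\Div\int_{\R^d_v}v\otimes v\dd\mu_t=\Div\St .$$
\end{description}

The \emph{gaps} of a compact set $K\subset\R$ are the bounded components of $\R\setminus K$. We call $K$ \emph{thin} if it is Lebesgue null and the lengths $\ell_j$ of its gaps satisfy
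\begin{equation}\label{thin}
\sum_jh(\ell_j)<\infty,\qquad h(\ell):=\begin{cases}\ell\log(e+1/\ell),&\alpha=d,\\ \ell^{\beta},&\alpha>d.\end{cases}
\end{equation}
These are the Beurling-Carleson sets of function theory and their power-type variants, see \cite{Ca,IN}.

\begin{theo}\label{main1}
Let $\alpha\ge d\ge1$. Suppose that $\{\mu_t\}$ satisfies {\rm(BL)}, and \eqref{diss} for some $q>0$. Then $\cT[\mu]$ is Lebesgue null. If $t\mapsto\mu_t$ is narrowly continuous, then $\cT[\mu]$ is a countable union of thin sets, and consequently
$$\cH^h(\cT[\mu])=0,\qquad \dim_H\cT[\mu]\le\frac1{\alpha-d+1}.$$
\end{theo}

\begin{rem}
Example \eqref{hot} concerns \cite[Theorem 1.1]{FP} as stated in the arXiv version. Only the atomic step of that proof is affected: it identifies the preimage of $\{x_0\}\times B(M)$ under free transport with a product set. The application to weak solutions, \cite[Theorem 1.4]{FP}, remains true, and the monokineticity claimed there follows from Theorem \ref{main2}.
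\end{rem}

\subsection{Monokineticity and the kinetic equation}
We use the weak solutions of \cite{FP}, recalled in Definition \ref{weak}. They are narrowly continuous and uniformly compactly supported.

\begin{theo}\label{main2}
Let $\alpha\ge d\ge1$ and let $\mu$ be a weak solution to \eqref{meso}.
\begin{enumerate}[label=(\Alph*)]
\item The set $\cT[\mu]$ is a countable union of thin sets.
\item The set $\{t\in\cT[\mu]:\rho_t\in L^2(\R^d)\}$ is $\cH^{d+1-\alpha}$-null if $d<\alpha<d+1$, and it is empty if $d+1\le\alpha<d+2$.
\end{enumerate}
\end{theo}

In particular, for $d+1\le\alpha<d+2$ no weak solution starts from a non-monokinetic datum with square integrable density.

\subsection{Solutions with prescribed exceptional times}
The last result is the converse of Theorem \ref{main2}(A). For $d\ge3$ its first part covers the whole range $d\le\alpha<d+2$, in which alignment is a nonlocal diffusion of order less than two.

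\begin{theo}\label{main3}
Let $d\ge2$, $\alpha\ge\max\{d,3\}$ and $T>0$.
\begin{enumerate}[label=(\Alph*)]
\item If $\alpha<d+2$, then a subset of $[0,T]$ equals $\cT[\mu]$ for some weak solution $\mu$ to \eqref{meso} if and only if it is a countable union of thin sets.
\item If $\alpha\ge d+2$, then every countable union of compact null subsets of $[0,T]$, each satisfying $\sum_j\ell_j^\beta\log^3(e+1/\ell_j)<\infty$, equals $\cT[\mu]$ for some weak solution $\mu$.
\end{enumerate}
In both cases there is a weak solution with $\dim_H\cT[\mu]=1/(\alpha-d+1)$.
\end{theo}

The set $\{0\}$ gives a solution that starts from a non-monokinetic datum and becomes monokinetic instantly. The set $\{T/2\}$ gives a solution that loses monokineticity at a positive time.

\begin{rem}[Scope of the results]
The construction uses chains of particles that transmit a given force with arbitrarily small mass, and this requires $\alpha\ge3$. We do not prove optimality for $d=1$, or for $d=2$ with $2\le\alpha<3$. For $\alpha\ge d+2$ a logarithm separates our necessary and sufficient conditions. We do not know whether Theorem \ref{main2}(B) is optimal. The solutions in Theorem \ref{main3} have singular densities and receive momentum through infinitely many accumulating chains; we do not claim that they are mean-field limits.
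\end{rem}

Let us place these results among earlier ones. The monokineticity theorem of \cite{FP} was applied to nonlinear velocity couplings by {\sc Choi, Fabisiak and Peszek} \cite{CFP}, again for almost every time. For regular weights, {\sc Kang and Kim} \cite{KK} studied the propagation of monokineticity, and {\sc Carrillo, Choi and Tadmor} \cite{CCT} obtained monokinetic closure as $t\to\infty$, as well as conditions for closure at finite times. Measure-valued solutions with rough bounded weights are treated by {\sc Shvydkoy} \cite{Sh}. We know of no earlier bound on $\cT[\mu]$ beyond Lebesgue measure zero.

Two ideas in the construction come from elsewhere. In homogenization, stiff fibres of vanishing volume are known to create nonlocal interactions, see {\sc Bellieud and Bouchitt\'e} \cite{BB} and {\sc Camar-Eddine and Seppecher} \cite{CES}. Our chains are moving analogues of these fibres. The successive removal of the defect of a subsolution follows the pattern of convex integration \cite{DS}.

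Section \ref{sec:prelim} contains the preliminaries. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec:mono}. In Section \ref{sec:sub} we complete subsolutions to solutions. In Section \ref{sec:constr} we build subsolutions with prescribed exceptional sets and prove Theorem \ref{main3}. One computation is postponed to the appendix.

\subsection*{Notation}
The total variation of a measure $\nu$ is $|\nu|$, and $|I|$ is the Lebesgue measure of a set $I$. The Hausdorff measure with gauge $h$ is $\cH^h$, and $d_{BL}$ is the bounded-Lipschitz distance. A prime on a function denotes evaluation at $(x',v')$. We put $E[\mu_t]:=\int|v|^2\dd\mu_t$ and $D:=D_2$. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the scales and indices under consideration, and $a\approx b$ if also $b\lesssim a$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The kinetic CS model}
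A \emph{test function} is a function $\phi\in C^1([0,T]\times\R^{2d})$, vanishing near $t=T$, such that $\nabla_v\phi$ is locally Lipschitz in $(x,v)$, uniformly in $t$. Set
$$\cL[\mu](\phi):=\int\phi(0,x,v)\dd\mu_0+\int_0^T\!\!\int(\partial_t\phi+v\cdot\nabla_x\phi)\dd\mu_t\dd t .$$

\begin{definition}[Weak solution]\label{weak}
A narrowly continuous, uniformly compactly supported family of probability measures is a weak solution to \eqref{meso} if for every test function
\begin{equation}\label{weakeq}
\cL[\mu](\phi)=\frac12\int_0^T\!\!\int_{\{x\ne x'\}}\frac{(\nabla_v\phi-\nabla_v\phi')\cdot(v-v')}{|x-x'|^\alpha}\dd[\mu_t\otimes\mu_t]\dd t,
\end{equation}
and the integral on the right converges absolutely.
\end{definition}

This is \cite[Definition 2.6]{FP}, with the sign of the alignment term as dictated by \eqref{meso}.

\begin{prop}\label{stress}
A weak solution satisfies $\int_0^TD[\mu_t]\dd t\le E[\mu_0]$. It satisfies {\rm(BL)} on $[0,T']$ for every $T'<T$, with
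\begin{equation}\label{stresseq}
\int\nabla w:\dd\St_t=\frac12\int_{\{x\ne x'\}}\frac{(w-w')\cdot(v-v')}{|x-x'|^\alpha}\dd[\mu_t\otimes\mu_t],\qquad w\in C_c^\infty(\R^d;\R^d).
\end{equation}
\end{prop}

\begin{proof}
Testing with $|v|^2$ times a cut-off in time gives the first claim. Absolute convergence for the functions $x_iv_j$ shows that $|v-v'||x-x'|^{1-\alpha}$ is integrable up to time $T'$. Hence
$$\St_t:=\frac12\int_{\{x\ne x'\}}\frac{(v-v')\otimes(x-x')}{|x-x'|^\alpha}\Big(\int_0^1\delta_{x'+s(x-x')}\dd s\Big)\dd[\mu_t\otimes\mu_t]$$
is defined for a.a.\ $t$ and has integrable total variation on $[0,T']$. It satisfies \eqref{stresseq}, and it has no atoms because the uniform measure on a segment has none. The balance laws are \eqref{weakeq} for test functions affine in $v$.
\end{proof}

\subsection{Thin sets}
The following observation goes back to {\sc Besicovitch and Taylor} \cite{BT}.

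\begin{lem}\label{BT}
If $K$ is thin, then $\cH^h(K)=0$.
\end{lem}

\begin{proof}
Remove the first $n$ gaps from the convex hull of $K$. The remaining closed intervals $J$ cover $K$. Since $K$ is null, $|J|$ is the total length of the gaps in $J$. As $h(\ell)/\ell$ is non-increasing, $\sum_Jh(|J|)\le\sum_{j>n}h(\ell_j)\to0$.
\end{proof}

\section{Proof of the monokineticity}\label{sec:mono}

For $r\in(0,1]$ let $\mathcal W_r$ consist of the fields $w\in C_c^\infty(\R^d;\R^d)$ with $|w|\le M$ and $|\nabla w|\le M/r$. We define the thermal energy and its version at scale $r$ by
$$\Theta(t):=\int|v-u(t,x)|^2\dd\mu_t,\qquad \Theta_r(t):=\inf_{w\in\mathcal W_r}\int|v-w(x)|^2\dd\mu_t .$$
Then $\cT[\mu]=\{\Theta>0\}$. Since smooth fields are dense in $L^2(\rho_t)$, we have $\Theta_r(t)\downarrow\Theta(t)$ as $r\downarrow0$. Velocities are bounded, so we may assume that $q\ge4$ in \eqref{diss}.

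We first treat atoms, by a two-particle virial identity.

\begin{lem}\label{atoms}
If {\rm(BL)} holds, then $\int_{\{x=x'\}}|v-v'|^2\dd[\mu_t\otimes\mu_t]=0$ for a.a.\ $t$.
\end{lem}

\begin{proof}
Let $G\in C_c^\infty(\R^d)$ be even and equal to $|z|^2/2$ near $0$. Put $G_\epsilon(z):=\epsilon^2G(z/\epsilon)$. By (BL), $\rho_t$ and $m_t$ agree for a.a.\ $t$ with absolutely continuous curves in $H^{-s}$, for $s$ large. The product rule and symmetrization give, in distributions on $(0,T)$,
$$2\frac{\dd}{\dd t}\int(\nabla G_\epsilon*\rho_t)\cdot\dd m_t=\int\nabla^2G_\epsilon(x-x'):(v-v')^{\otimes2}\dd[\mu_t\otimes\mu_t]-2\int(\nabla^2G_\epsilon*\rho_t):\dd\St_t .$$
Let $\epsilon\to0$. The left-hand side tends to $0$, since $|\nabla G_\epsilon|\lesssim\epsilon$. The matrices $\nabla^2G_\epsilon(z)$ are uniformly bounded, equal the identity at $z=0$, and tend to $0$ elsewhere. Thus $\nabla^2G_\epsilon*\rho_t\to0$ outside the countable set of atoms of $\rho_t$, and $\St_t$ does not charge this set. Dominated convergence proves the claim.
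\end{proof}

The next lemma is a quantitative form of the observation in \cite{JR,FP} that a typical ball of radius $r$ carries mass at least of order $r^d$.

\begin{lem}\label{static}
If {\rm(BL)} holds and $q\ge4$, then for a.a.\ $t$
\begin{equation}\label{staticeq}
\int_0^1\Theta_r(t)^{q/2}\frac{\dd r}{r^{1+\gamma}}\lesssim D_q[\mu_t].
\end{equation}
\end{lem}

\begin{proof}
Take a smooth partition of unity $\{\chi_i\}$ on $\R^d$, made of lattice translates of one function, with $\sum|\nabla\chi_i|\le1/r$ and supports of diameter at most $C_1r$. We keep the $n\lesssim r^{-d}$ indices with $a_i:=\int\chi_i\dd\rho_t>0$. Put
$$w_i:=\frac1{a_i}\int\chi_iv\dd\mu_t,\qquad g_i:=\int\chi_i\chi_i'|v-v'|^q\dd[\mu_t\otimes\mu_t].$$
The field $\sum\chi_iw_i$ belongs to $\mathcal W_r$. By convexity and two applications of H\"older's inequality,
\begin{align*}
\Theta_r(t)&\le\sum_i\int\chi_i|v-w_i|^2\dd\mu_t=\sum_i\frac1{2a_i}\int\chi_i\chi_i'|v-v'|^2\dd[\mu_t\otimes\mu_t]\\
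&\le\sum_ia_i^{1-4/q}g_i^{2/q}\le\Big(n\sum_ig_i\Big)^{2/q}.
\end{align*}
By Lemma \ref{atoms} the diagonal does not contribute to $g_i$, for $t$ outside a null set independent of $r$. Therefore
$$\Theta_r(t)^{q/2}\lesssim r^{-d}\int_{\{0<|x-x'|\le C_1r\}}|v-v'|^q\dd[\mu_t\otimes\mu_t].$$
Multiply by $r^{-1-\gamma}$ and integrate in $r$.
\end{proof}

Now suppose that $\mu_t$ is narrowly continuous. We have
$$\int|v-w|^2\dd\mu_t=E[\mu_t]-2\int w\cdot\dd m_t+\int|w|^2\dd\rho_t .$$
Applying (BL) to the last two terms, we obtain for $s<t$
\begin{equation}\label{time}
|\Theta_r(t)-\Theta_r(s)|\le|E[\mu_t]-E[\mu_s]|+C\frac{t-s}r+2\sup_{w\in\mathcal W_r}\int_s^t\Big|\int\nabla w:\dd\St_\tau\Big|\dd\tau .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $\Theta_r\ge\Theta$ and $\int_0^1r^{-1-\gamma}\dd r=\infty$, Lemma \ref{static} gives $\Theta=0$ a.e.

Let $\mu_t$ be narrowly continuous. Then $\Theta$ is an infimum of continuous functions, so $K_\epsilon:=\{\Theta\ge\epsilon\}$ is compact and null. By Lemma \ref{BT} it suffices to verify \eqref{thin} for $K_\epsilon$. Constants may now depend on $\epsilon$. For a gap $(t_1,t_2)$ of length $\ell$ put
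$$a:=\int_{t_1}^{t_2}(1+|\St_t|)\dd t,\qquad b:=\int_{t_1}^{t_2}D_q[\mu_t]\dd t .$$
Both quantities are summable over the gaps. We show that $h(\ell)\lesssim a+b$ for all sufficiently short gaps.

On such a gap the energy oscillates by at most $\epsilon/4$. Since $\Theta_r(t_1)\ge\epsilon$, inequality \eqref{time} gives $\Theta_r\ge\epsilon/2$ on the whole gap, for all $r\ge C_2a$. We may assume that $C_2a\le1/2$. By \eqref{staticeq},
$$b\gtrsim\ell\int_{C_2a}^1\frac{\dd r}{r^{1+\gamma}} .$$
If $\gamma>0$, this gives $\ell\lesssim ba^\gamma\le(a+b)^{1+\gamma}$, as required. If $\gamma=0$, then either $a\ge\sqrt\ell\gtrsim h(\ell)$, or $b\gtrsim\ell\log\frac1{C_2\sqrt\ell}\gtrsim h(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (A) follows from Proposition \ref{stress} and Theorem \ref{main1}, applied on intervals $[0,T']$ with $T'\uparrow T$, because $\{T\}$ is thin. For (B), let $0<\gamma<2$ and fix $t_0\in\cT[\mu]$ with $\rho_{t_0}\in L^2$.

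\medskip\noindent$\diamond$ {\sc Step 1.} {\it The alignment force near $t_0$.}
We use a continuum version of the estimate for inverse distances in \cite{CCMP}. Let $a:=(\alpha/2-1)_+$ and
$$\kappa(s):=r^{-\alpha/2}(s/r)^{-a}(1+s/r)^{a-\alpha/2},\qquad P(t)^2:=\int\kappa(|x-x'|)^2\dd[\rho_t\otimes\rho_t].$$
The function $\kappa$ is decreasing, and
$$\min\{1,s/r\}s^{-\alpha/2}\lesssim\kappa(s),\qquad \Big|\frac{\dd\kappa}{\dd s}\Big|\lesssim r^{-1}s^{-\alpha/2}.$$
Since $2a<d<\alpha$, Young's inequality gives $P(t_0)^2\lesssim r^{-\gamma}\|\rho_{t_0}\|_{L^2}^2$.

Define $P_\eta$ like $P$, with $|x-x'|$ replaced by $(|x-x'|^2+\eta^2)^{1/2}$. The resulting kernel is smooth and its gradient vanishes on the diagonal. The continuity equation and the Cauchy-Schwarz inequality give $|\frac{\dd}{\dd t}P_\eta|\lesssim r^{-1}D[\mu_t]^{1/2}$. Put
$$I:=[t_0-\tau,t_0+\tau]\cap[0,T],\qquad b(\tau):=\int_ID[\mu_t]\dd t .$$
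Letting $\eta\to0$ we find $P\lesssim r^{-\gamma/2}+r^{-1}(\tau b(\tau))^{1/2}$ on $I$. By \eqref{stresseq}, every $w\in\mathcal W_r$ satisfies
\begin{equation}\label{force}
\int_I\Big|\int\nabla w:\dd\St_t\Big|\dd t\lesssim\int_ID[\mu_t]^{1/2}P(t)\dd t\lesssim\big(\tau r^{-\gamma}b(\tau)\big)^{1/2}+\frac\tau r\,b(\tau).
\end{equation}

\medskip\noindent$\diamond$ {\sc Step 2.} {\it Conclusion.}
Take $\tau=c\min\{r,r^\gamma\}$, where $c$ is small in terms of $\Theta(t_0)$. The right-hand side of \eqref{force} tends to $0$ with $r$. Inequality \eqref{time}, which extends to $t=T$ by continuity, then gives $\Theta_r\ge\Theta(t_0)/2$ on $I$ for small $r$. Using \eqref{staticeq} with $q=4$, and $D_4\lesssim D$, we obtain
$$b(\tau)\gtrsim\tau r^{-\gamma}\approx\tau^{(1-\gamma)_+}\qquad\text{for all small }\tau .$$
For $\gamma\ge1$ this contradicts $b(\tau)\to0$. For $\gamma<1$ we use \cite[Section 2.4.3]{EG}: if $f\in L^1(\R)$ and $0<s<1$, then $\tau^{-s}\int_{t-\tau}^{t+\tau}|f|\to0$ as $\tau\to0$, for $\cH^s$-a.a.\ $t$.
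\end{proof}

\section{From subsolutions to solutions}\label{sec:sub}

From now on $d\ge2$ and all velocities are multiples of $e_1$. We write $p=(x,v)\in\R^d\times\R$ for the point $(x,ve_1)$, and call $x_d$ its \emph{height}. Heights are constant along trajectories. For a test function we put $\Phi:=\partial_{v_1}\phi$. A \emph{flow} is a narrowly continuous, uniformly compactly supported family of finite nonnegative measures on $\R^{d+1}$.

A \emph{flux} is a family $\Lambda_t$ of nonnegative measures on a fixed bounded set of pairs $(p,p')$, which is a countable sum of families of finite nonnegative measures, each narrowly continuous on an open time interval and zero outside it. Null sets of times are disregarded. We think of $\Lambda_t$ as the rate at which momentum passes from $p$ to $p'$. The \emph{cost} of $\Lambda$ and, if the cost is finite, its action on test functions are
$$\|\Lambda\|:=\int_0^T\!\!\int|p-p'|\dd\Lambda_t\dd t,\qquad\langle\Lambda\rangle(\phi):=\int_0^T\!\!\int\big(\Phi(t,p)-\Phi(t,p')\big)\dd\Lambda_t\dd t .$$
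The \emph{reverse} of $\Lambda$, obtained by exchanging $p$ and $p'$, has action $-\langle\Lambda\rangle$. A flux is \emph{dissipative} if it is concentrated on $\{v>v'\}\cup\{p=p'\}$. An example is the alignment flux of a flow,
$$\cA[\mu]_t:=\mathbf 1_{\{x\ne x'\}}\frac{(v-v')_+}{|x-x'|^\alpha}\,\mu_t\otimes\mu_t .$$
By symmetry, \eqref{weakeq} holds with absolute convergence as soon as
\begin{equation}\label{sol}
\|\cA[\mu]\|<\infty\qquad\text{and}\qquad\cL[\mu]=\langle\cA[\mu]\rangle .
\end{equation}
For an absolutely continuous trajectory $p(t)$ with $\dot x=ve_1$, the chain rule gives
\begin{equation}\label{chain}
\cL[\delta_{p(t)}](\phi)=-\int_0^T\dot v(t)\,\Phi(t,p(t))\dd t .
\end{equation}

\begin{definition}[Subsolution]\label{sub}
A flow $\nu$ is a subsolution if its heights lie in a compact null set, $\|\cA[\nu]\|<\infty$, and
$$\cL[\nu]=\langle\cA[\nu]+\Lambda+\Xi\rangle .$$
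Here $\Lambda$ is a dissipative flux of finite cost, $\Xi$ is any flux with $\int_0^T|\Xi_t|\dd t<\infty$, and all velocities occurring in $\nu,\Lambda,\Xi$ lie in $[-2,2]$.
\end{definition}

\begin{prop}\label{complete}
Let $d\ge2$ and $\alpha\ge3$. For every subsolution $\nu$ there is a weak solution $\mu$ to \eqref{meso} with $\cT[\mu]=\cT[\nu]$.
\end{prop}

The proof only adds atoms, and never changes a trajectory that is already present. Two fast, decelerating atoms make the whole defect dissipative. Most of a dissipative defect can then be supplied by alignment inside very light chains.

\begin{proof}
$\diamond$ {\sc Step 1.} {\it Two reservoirs.}
Put
$$V(t):=3+\int_t^T(1+|\Xi_s|)\dd s,\qquad p_\pm(t):=\pm\Big(Re_d+e_1\int_0^tV\dd s,\ V(t)\Big),$$
and let $\Pi_t:=\delta_{(p_+(t),p_-(t))}$ and $\mu^0:=\nu+\delta_{p_+}+\delta_{p_-}$. By \eqref{chain},
$$\cL[\mu^0]=\cL[\nu]+\langle(1+|\Xi_t|)\Pi\rangle .$$
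Fix $R$ so large that $\pm R$ are not heights of $\nu$ and that $\cA[\mu^0]-\cA[\nu]$ has mass at most $1/2$ at all times. Then fix an open ball $\cB\subset\R^d$ containing all positions that occur in $\mu^0,\Lambda,\Xi$. We call $p$ \emph{admissible} at time $t$ if $x\in\cB$ and either $|v|<V(t)$ or $p=p_\pm(t)$.

For a flux $\Sigma$ between admissible points, let $\Sigma^\sharp$ be the sum of its images under $(p,p')\mapsto(p,p_-)$ and $(p,p')\mapsto(p_+,p')$. Then $\Sigma^\sharp$ is dissipative, and
\begin{equation}\label{absorb}
\langle\Sigma+|\Sigma_t|\Pi\rangle=\langle\Sigma^\sharp\rangle,\qquad\|\Sigma^\sharp\|\le C\int_0^T|\Sigma_t|\dd t .
\end{equation}

We call a triple $(\mu,\Lambda,\theta)$ \emph{strict} if
$$\cL[\mu]=\langle\cA[\mu]+\Lambda+\theta\Pi\rangle,$$
where $\theta>0$ is a constant, $\mu$ is a flow with heights in a compact null set $Y$ and $\|\cA[\mu]\|<\infty$, $\Lambda$ is dissipative with finite cost, and all points of $\mu$ and $\Lambda$ are admissible. Apply \eqref{absorb} to the sum of $\Xi$ and the reverse of $\cA[\mu^0]-\cA[\nu]$. The coefficient of $\Pi$ that remains is continuous and at least $1/2$, and $\Pi$ is dissipative. Hence we have a strict triple $(\mu^0,\Lambda^0,1/2)$.

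Steps 2--4 prove the following.

\smallskip
{\it \underline{Claim}. Given a strict triple $(\mu,\Lambda,\theta)$, there is a strict triple $(\widetilde\mu,\widetilde\Lambda,\theta/2)$ such that $\widetilde\mu-\mu$ consists of finitely many atoms, of total mass at most $\theta$ and with distinct heights outside $Y$, and
\begin{equation}\label{claim}
\|\widetilde\Lambda\|\le\tfrac12\|\Lambda\|+C\theta,\qquad\|\cA[\widetilde\mu]\|\le\|\cA[\mu]\|+C\|\Lambda\|+C\theta .
\end{equation}
The constant $C$ depends only on $\alpha$, $T$, $\cB$ and $V(0)$.}

\medskip\noindent$\diamond$ {\sc Step 2.} {\it Decomposition into packets.}
Let $\epsilon>0$ be small. Every pair with $x,x'\in\cB$ and $v>v'$ has a neighbourhood $U$ with the following property. There are points $\bar p=(\bar x,\bar v)$ and $\bar p'=(\bar x',\bar v')$, with positions in $\cB$ and different heights, such that
\begin{equation}\label{packet}
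v>\bar v>\bar v'>v',\qquad|p-\bar p|+|p'-\bar p'|\le\epsilon|\bar p-\bar p'|\qquad\text{for all }(p,p')\in U .
\end{equation}
A \emph{packet} is a flux that is concentrated on such a set $U$, has constant mass $J>0$ on an open time interval $I$, and vanishes outside $I$.

We can write $\Lambda$ as the sum of finitely many packets and a dissipative flux of cost at most $\epsilon\|\Lambda\|$. To see this, keep finitely many of the families that make up $\Lambda$. Split them by a finite continuous partition of unity on a large compact subset of $\{x,x'\in\cB,\ v>v'\}$, subordinate to the sets $U$. The mass of each piece is continuous in time. Approximate it from below by a step function and rescale the piece accordingly. By monotone convergence each operation loses an arbitrarily small part of the cost.

Subdividing the time intervals, we may assume for each packet that
\begin{equation}\label{short}
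V(0)|I|<\min\big\{\epsilon|\bar x-\bar x'|,\ {\rm dist}(\{\bar x,\bar x'\},\partial\cB)\big\}.
\end{equation}

\medskip\noindent$\diamond$ {\sc Step 3.} {\it A chain for one packet.}
Let $\Gamma$ be a packet. By \eqref{packet}, $\|\Gamma\|\ge(1-\epsilon)J|I||\bar p-\bar p'|$. Choose $\zeta,\zeta_1\in C_c^\infty(I;[0,1])$ such that $\zeta_1=1$ on the support of $\zeta$ and $|I\cap\{\zeta\neq1\}|\le\epsilon|I|$. For $s\in[0,1]$ define $p_s=(x_s,v_s)$ by
$$v_s(t):=\zeta_1(t)\frac{\bar v+\bar v'}2+\zeta(t)\Big(s-\frac12\Big)(\bar v-\bar v'),\qquad x_s(t):=\bar x'+s(\bar x-\bar x')+e_1\int_0^tv_s\dd\tau .$$
These points depend affinely on $s$, and they are admissible by \eqref{packet} and \eqref{short}. Let $r(t)$ be the distance between the positions of $p_1(t)$ and $p_0(t)$, and put
$$r_*:=\min r,\qquad j(t):=J\zeta(t)\big(r_*/r(t)\big)^\alpha .$$
By \eqref{short} we have $(1-C\epsilon)J\zeta\le j\le J\zeta$.

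The parameters $s$ for which the height of $p_s$ lies in $Y$ form a compact null set. Pick $s_*\in[0,1]$ outside it. Then pick a finite union $S\subset[0,1]$ of closed intervals, with $|S|\ge1-\epsilon$, which avoids both this set and $s_*$. For a large integer $N$, the chain consists of atoms of mass $\mathfrak m$ at the points $p_s(t)$, $s\in S_N:=S\cap N^{-1}\Z$, where
$$\mathfrak m^2:=\frac{Jr_*^\alpha}{(\bar v-\bar v')N^{\alpha-1}Z_N},\qquad Z_N:=\sum_{l=1}^Nl^{2-\alpha}.$$
Since $\alpha\ge3$, the mass of the chain tends to zero:
\begin{equation}\label{light}
(N\mathfrak m)^2\approx N^{3-\alpha}/Z_N\to0\qquad\text{as }N\to\infty .
\end{equation}

Let $\cA^{\rm ch}$ be the alignment flux of the chain. A pair with $s-s'=l/N>0$ carries the flux $j(t)l^{1-\alpha}/Z_N$. Telescoping each difference along the points $p_{i/N}$, we obtain
$$\langle\cA^{\rm ch}\rangle=\Big\langle j\sum_{i=1}^Nc_i\,\delta_{(p_{i/N},\,p_{(i-1)/N})}\Big\rangle,\qquad c_i:=\frac1{Z_N}\sum_{\substack{s,s'\in S_N\\ s'<i/N\le s}}\big(N(s-s')\big)^{1-\alpha}.$$
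At most $l$ pairs at distance $l/N$ occur in $c_i$, so $0\le c_i\le1$. The total number of pairs at that distance is at least $N|S|-C_Sl$, and each of them occurs in $l$ of the coefficients. Hence, for large $N$,
\begin{equation}\label{ci}
\frac1N\sum_{i=1}^Nc_i\ge|S|-\frac{C_S}{NZ_N}\sum_{l=1}^Nl^{3-\alpha}\ge1-2\epsilon .
\end{equation}

Let $\Gamma^{\rm end}$ be the sum of the images of $\Gamma$ under $(p,p')\mapsto(p,p_1)$ and $(p,p')\mapsto(p_0,p')$. Then $\langle\Gamma\rangle=\langle\cA^{\rm ch}+\Gamma'\rangle$, where
$$\Gamma':=\Big(1-\frac jJ\Big)\Gamma+\frac jJ\,\Gamma^{\rm end}+j\sum_{i=1}^N(1-c_i)\,\delta_{(p_{i/N},\,p_{(i-1)/N})} .$$
Whenever $j>0$, the velocity $v_s$ is strictly increasing in $s$ and lies in $[\bar v',\bar v]$. Thus $\Gamma'$ is dissipative.

All pairs in $\Gamma'$ have length at most $C|\bar p-\bar p'|$. When $\zeta=1$, we have $1-j/J\le C\epsilon$, and the pairs in $\Gamma^{\rm end}$ have length at most $C\epsilon|\bar p-\bar p'|$. The pairs in the last sum have length $|p_1-p_0|/N$. Together with \eqref{ci} this gives
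\begin{equation}\label{costs}
\|\Gamma'\|\le C\epsilon\|\Gamma\|,\qquad\|\cA^{\rm ch}\|=\frac1N\sum_ic_i\int_Ij\,|p_1-p_0|\dd t\le C\|\Gamma\|,
\end{equation}
with $C$ depending only on $\alpha$.

\medskip\noindent$\diamond$ {\sc Step 4.} {\it The errors caused by the chain.}
Add one more atom $p_*$. It starts at $x_{s_*}(0)$, its mass is that of the chain, and its velocity is minus the mean velocity of the chain. It is admissible. By \eqref{chain}, the new atoms contribute
$$\int_0^T\sum_{s\in S_N}\mathfrak m\,\dot v_s\big(\Phi(t,p_*)-\Phi(t,p_s)\big)\dd t$$
to $\cL$. This is the action of a flux of mass $O(N\mathfrak m)$, uniformly in time. The heights of $\mu$, those of the chain and that of $p_*$ are mutually separated, uniformly in $N$. Therefore the alignment flux between these three groups also has mass $O(N\mathfrak m)$. Let $\Sigma$ be the sum of the former flux and the reverse of the latter. Adding the new atoms to $\mu$ changes the defect $\cL[\mu]-\langle\cA[\mu]\rangle$ by replacing $\Gamma$ with $\Gamma'+\Sigma$.

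We treat the packets one after another, each time adding the new heights to $Y$. By \eqref{light} we may choose the successive integers $N$ so large that the added mass is at most $\theta$ and the sum of the fluxes $\Sigma$ has mass at most $\theta/2$ at all times. By \eqref{absorb}, this sum together with $\frac\theta2\Pi$ has the action of a dissipative flux of cost at most $C\theta$. If $\epsilon$ is small in terms of $\alpha$, then \eqref{costs} implies \eqref{claim}.

\medskip\noindent$\diamond$ {\sc Step 5.} {\it Iteration.}
The Claim yields strict triples $(\mu^n,\Lambda^n,2^{-n-1})$. By \eqref{claim},
$$\sum_n\|\Lambda^n\|<\infty,\qquad\sup_n\|\cA[\mu^n]\|<\infty .$$
The flows $\mu^n$ increase to a flow $\mu$, and converge to it in total variation uniformly in time. Moreover $\cA[\mu^n]\uparrow\cA[\mu]$. Monotone and dominated convergence give \eqref{sol}. The added atoms have distinct heights, different from those of $\nu$, so $\cT[\mu]=\cT[\nu]$.

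Finally, let $c$ be the total mass of $\mu_t$, which is constant by \eqref{sol}. Divide $\mu_t$ by $c$ and push it forward by $(x,v)\mapsto c^{-1/\alpha}(x,v)$. This preserves \eqref{weakeq} and the exceptional set, and produces probability measures.
\end{proof}

\section{Construction of solutions with prescribed exceptional times}\label{sec:constr}

\begin{prop}\label{core}
Let $d\ge2$, $\alpha\ge d$, and let $K\subset[0,T]$ be thin. If $\gamma\ge2$, assume also that $\sum_j\ell_j^\beta\log^3(e+1/\ell_j)<\infty$. For every nondegenerate closed interval $H\subset[0,1]$ there is a subsolution $\nu$ of unit mass, with heights in $H$, such that $\cT[\nu]=K$. All positions occurring in $\nu,\Lambda,\Xi$ lie in a ball depending only on $d$ and $T$.
\end{prop}

The flow is a shear whose layers become finer as $t$ approaches $K$. One pattern of layers is changed into the next as in a counterflow heat exchanger, so that momentum passes almost exclusively between nearby points with nearly equal velocities.

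\begin{proof}
We add the points $-1$ and $T+1$ to $K$, work on $[-1,T+1]$, and restrict to $[0,T]$ at the end. Constants may depend on $d,\alpha,T,H$.

\medskip\noindent$\diamond$ {\sc Step 1.} {\it Scales.}
To the $j$th gap we assign an integer $k_j\ge2$ with
$$2^{-k_j}\approx\ell_j^\beta\quad\text{if }\gamma<2,\qquad 2^{-k_j}\approx\ell_j^\beta\log^3(e+1/\ell_j)\quad\text{if }\gamma\ge2 .$$
Choose a sequence with $\omega_0=1$ and $\omega_k\le\omega_{k+1}\le\omega_k+1$, tending to infinity so slowly that $\sum_j\omega_{2k_j}^3h(\ell_j)<\infty$. Put
\begin{equation}\label{Wk}
W_k:=\begin{cases}\omega_{2k}^3\,k,&\gamma=0,\\ \omega_{2k}^3\,2^{k\gamma},&0<\gamma<2,\\ k^{3+3\gamma}\,2^{k\gamma},&\gamma\ge2.\end{cases}
\end{equation}
In all cases $\sum_j(2^{-k_j}+\ell_jW_{k_j})<\infty$, and $W_{k+1}\le AW_k$ for a constant $A\ge1$.

Divide the $j$th gap into consecutive intervals indexed by $i\in\Z$, with lengths proportional to $(2A)^{-|i|}$. We call the $i$th interval a \emph{phase} of level $k_j+|i|$. A phase $I$ of level $k(I)$ satisfies $|I|\lesssim2^{-k(I)}$, and
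\begin{equation}\label{budget}
\sum_I\big(2^{-k(I)}+|I|W_{k(I)}\big)<\infty .
\end{equation}

\medskip\noindent$\diamond$ {\sc Step 2.} {\it Heights and velocity patterns.}
Consider the symmetric Cantor set in $H$ whose $k$th generation consists of $2^k$ intervals of length
$$|H|\,2^{-k-1}\omega_k^{-1}\Big(1+\frac1{k+1}\Big).$$
It is null, and the intervals removed at stage $k$ have length $\gtrsim2^{-k}k^{-3}$. A \emph{$k$-cell} is a dyadic subinterval of $[0,1)$ of length $2^{-k}$. Let $y$ be the increasing map from $[0,1)$ to the Cantor set that sends the $k$-cells, in order, into the intervals of generation $k$. If $a,a'$ lie in $k$-cells whose indices differ by $n$, then
\begin{equation}\label{sep}
|y(a)-y(a')|\gtrsim2^{-k}k^{-3}\quad\text{if }n\ge1,\qquad|y(a)-y(a')|\gtrsim n2^{-k}\omega_k^{-1}\quad\text{if }n\ge2 .
\end{equation}

Let $g$ be the triangle wave with $g(s)=4s$ for $|s|\le1/4$ and $g(s+1/2)=-g(s)$. Put $f_k(a):=g(2^k\hat a)$, where $\hat a$ is the midpoint of the $2k$-cell containing $a$ if $\gamma<2$, and of the $(k+1)$-cell containing $a$ if $\gamma\ge2$. Let $\sigma$ be the uniform law on $[-1,1]$ in the first case, and $\frac12(\delta_{-1}+\delta_1)$ in the second. Then:
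\begin{itemize}
\item $f_k$ takes values in $2^{1-k}\Z\cap[-1,1]$ and is constant on $2k$-cells;
\item $f_k(1-a)=-f_k(a)$ for a.a.\ $a$;
\item on each $k$-cell the law of $f_k$ is within $C2^{-k}$ of $\sigma$ in the $1$-Wasserstein distance.
\end{itemize}

\medskip\noindent$\diamond$ {\sc Step 3.} {\it The flow.}
We divide a phase of level $k$ into four consecutive parts, on which the velocity $v(t,a)$ is defined as follows:
\begin{enumerate}[label=(\roman*)]
\item a \emph{plateau}, on which $v=f_k$;
\item a \emph{transition} from $f_k$ to $-f_k$;
\item a plateau of the same length as the first, on which $v=-f_k$;
\item a transition from $-f_k$ to $f_{k'}$, where $k'=k\pm1$ is the level of the next phase.
\end{enumerate}

To define a transition from $f$ to $\tilde f$, let $\delta:=2^{-k}$ and $n:=4^k$. Both patterns take values in $\delta\Z$ and are constant on $(2k+2)$-cells. Each such cell consists of $2n$ cells of level $4k+3$. On these, in order, let the function $\iota(a)$ take the values $1,\dots,n,n,\dots,1$. Divide the transition into $n+2/\delta$ equal time steps. The label $a$ keeps the velocity $f(a)$ during the first $\iota(a)$ steps. Its velocity then changes linearly, by $\delta$ per step, until it reaches $\tilde f(a)$, and stays there. Note that $v(t,1-a)=-v(t,a)$ for a.a.\ $a$.

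For $(\xi,a)\in[0,1]^{d-1}\times[0,1)$ put
$$X(t,\xi,a):=(\xi,y(a))+e_1\int_{-1}^tv(s,a)\dd s,$$
and let $\rho_t$ be the image of the Lebesgue measure under $X(t,\cdot)$. For $t\notin K$, let $\nu_t$ be the image of the Lebesgue measure under $(X,v)$. For $t\in K$, let $\nu_t:=\rho_t\otimes\sigma$. Since $y$ is injective, $\nu_t$ is monokinetic exactly when $t\notin K$.

We still have to fix the lengths of the transitions. During a transition $v$ is constant on $(4k+3)$-cells, so \eqref{sep} bounds $|\cA[\nu]_t|$ in terms of $k$. Enumerate all transitions. If the $l$th one lies in a phase $I$ of level $k$, we make it shorter than $\min\{|I|/4,2^{-l-4k}\}$, and so short that
\begin{equation}\label{Atrans}
\int_{\rm transition}|\cA[\nu]_t|\dd t\le2^{-k}.
\end{equation}

If $t$ lies in a phase of level $k$ and $a,a'$ lie in one $(k-1)$-cell, then
\begin{equation}\label{disp}
|X(t,\xi,a)-X(t,\xi,a')|\lesssim2^{-k}.
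\end{equation}
Indeed, the heights differ by $O(2^{-k})$, the two plateaus of each completed phase cancel, and the current phase has length $O(2^{-k})$. The $l$th transition, of level $k'$ say, distinguishes $a$ from $a'$ only if $4k'+3\ge k$. In that case it contributes $O(2^{-l-k})$, which is summable in $l$.

On a $(k-1)$-cell, $\iota$ is uniformly distributed and independent of $(f,\tilde f)$. At any moment of a transition, the labels whose velocity is changing belong to at most $2/\delta$ of the $n$ values of $\iota$. Hence, throughout the phase, the law of $v$ on each $(k-1)$-cell is within $C2^{-k}$ of $\sigma$. By \eqref{disp},
$$d_{BL}(\nu_t,\rho_t\otimes\sigma)\lesssim2^{-k}.$$
Only finitely many phases have a given level, and each has positive distance from $K$. Therefore $\nu$ is narrowly continuous.

\medskip\noindent$\diamond$ {\sc Step 4.} {\it The inertia.}
Fix one time step of a transition. We call a label a \emph{donor} if $\dot v<0$ and an \emph{acceptor} if $\dot v>0$. All of them have the same $|\dot v|$. For a $(k-1)$-cell $Q$ and $b\in\delta\Z$, let $P^\downarrow_b$ and $P^\uparrow_b$ be the measures of the sets of donors and of acceptors in $Q$ whose velocity at the end of the step is $b$. Match a mass $\min\{P^\downarrow_b,P^\uparrow_b\}$ of these donors and acceptors by a multiple of the product measure, keeping $\xi$ the same. By the symmetry $a\mapsto1-a$, the unmatched donors and acceptors have equal total mass, and we match them by a further product measure.

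Multiplied by $|\dot v|$, the two matchings give fluxes $\Lambda^1$ and $\Xi^1$ with
\begin{equation}\label{inertia}
-\int\dot v\,\Phi(t,X,v)\dd\xi\dd a=\int\big(\Phi(t,p)-\Phi(t,p')\big)\dd(\Lambda^1_t+\Xi^1_t).
\end{equation}
The pairs in $\Lambda^1$ satisfy $v>b>v'$, so $\Lambda^1$ is dissipative. They have length $O(\delta)$ by \eqref{disp}. Each velocity changes by at most $2$ during the transition, so the cost of $\Lambda^1$ over the transition is $O(\delta)$.

To estimate $\Xi^1$, consider first a step whose number lies in $(2/\delta,n]$. Given $(f,\tilde f)$, each of the moves leading from $f$ to $\tilde f$ is made in this step for exactly one value of $\iota$. Thus
$$P^\downarrow_b=\frac1n\big|Q\cap\{\tilde f\le b<f\}\big|,\qquad P^\uparrow_b=\frac1n\big|Q\cap\{f<b\le\tilde f\}\big| .$$
The difference of the two indicator functions equals $\mathbf 1_{\{f>b\}}-\mathbf 1_{\{\tilde f>b\}}$, up to an error bounded by $\mathbf 1_{\{f=b\}}+\mathbf 1_{\{\tilde f=b\}}$. The $1$-Wasserstein distance is the $L^1$ distance of the distribution functions, and for the laws of $f$ and $\tilde f$ on $Q$ it is $O(\delta)$. It follows that
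$$\sum_b|P^\downarrow_b-P^\uparrow_b|\lesssim|Q|/n .$$
In each of the other $4/\delta$ steps, donors and acceptors have total mass at most $2/(\delta n)$. The integral of $|\dot v|$ over a step is $\delta$, and $n=\delta^{-2}$. Hence
$$\int_{\rm transition}|\Xi^1_t|\dd t\lesssim\delta\Big(n\cdot\frac1n+\frac1\delta\cdot\frac1{\delta n}\Big)\lesssim\delta .$$
By \eqref{budget}, $\|\Lambda^1\|+\int|\Xi^1_t|\dd t<\infty$.

For a test function let $G(t):=\int\phi\dd\nu_t$ and $\bar G(t):=\int\phi\dd[\rho_t\otimes\sigma]$. The function $\bar G$ is Lipschitz. The difference $G-\bar G$ is continuous, vanishes on $K$, and is locally Lipschitz outside $K$. By the chain rule and \eqref{inertia}, its derivative is integrable on $[0,T]\setminus K$. So $G-\bar G$, and hence $G$, is absolutely continuous. Since $K$ is null, integrating the derivative of $G$ gives
$$\cL[\nu]=\langle\Lambda^1+\Xi^1\rangle .$$

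\medskip\noindent$\diamond$ {\sc Step 5.} {\it The alignment.}
On the plateaus we apply Lemma \ref{plateau} from the appendix. On the transitions we take the reverse of $\cA[\nu]$ and use \eqref{Atrans}. By \eqref{budget}, we get $\|\cA[\nu]\|<\infty$ and
$$-\langle\cA[\nu]\rangle=\langle\Lambda^2+\Xi^2\rangle,$$
where $\Lambda^2$ is dissipative with finite cost and $\int|\Xi^2_t|\dd t<\infty$. Thus $\nu$ is a subsolution, with $\Lambda=\Lambda^1+\Lambda^2$ and $\Xi=\Xi^1+\Xi^2$. All positions involved are values of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Necessity in (A) is Theorem \ref{main2}(A). For sufficiency in (A), and for (B), let $K_1,K_2,\dots$ be the given compact sets. Proposition \ref{core} provides subsolutions $\nu^n$, with fluxes $\Lambda^n,\Xi^n$, such that $\cT[\nu^n]=K_n$ and the heights of $\nu^n$ lie in $[2^{-n},\frac32 2^{-n}]$. For $0<c_n\le1$,
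$$\cL[c_n\nu^n]=\big\langle\cA[c_n\nu^n]+(c_n-c_n^2)\cA[\nu^n]+c_n\Lambda^n+c_n\Xi^n\big\rangle,$$
and the second flux on the right is dissipative. For $n<n'$, the alignment flux between $c_n\nu^n$ and $c_{n'}\nu^{n'}$ has mass $O(c_nc_{n'}2^{n\alpha})$, and we include its reverse in $\Xi$. If $c_n$ decreases fast enough, all costs and time-integrated masses required in Definition \ref{sub} are summable. The Cantor sets together with $0$ form a compact null set. Hence $\nu:=\sum c_n\nu^n$ is a subsolution. Its summands have disjoint sets of heights, so $\cT[\nu]=\bigcup K_n$. Proposition \ref{complete} gives the required solution.

For the last assertion, let $0<\beta'<\beta$. The self-similar Cantor set in $[0,T]$ with two pieces and ratio $2^{-1/\beta'}$ has dimension $\beta'$ and satisfies $\sum\ell_j^\beta\log^3(e+1/\ell_j)<\infty$. Take the union of these sets along a sequence $\beta'\uparrow\beta$.
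\end{proof}

\appendix
\section{The alignment flux on a plateau}

We keep the notation of the proof of Proposition \ref{core}.

\begin{lem}\label{plateau}
On a plateau of level $k$ we have $-\langle\cA[\nu]\rangle=\langle\Lambda^2+\Xi^2\rangle$, where $\Lambda^2$ is dissipative, all velocities lie in $[-2,2]$, and at each time
$$\int|p-p'|\dd\big(\cA[\nu]_t+\Lambda^2_t\big)+|\Xi^2_t|\lesssim W_k .$$
\end{lem}

\begin{proof}
We integrate in $\xi'$ by means of
\begin{equation}\label{horiz}
\int_{\R^{d-1}}(|\xi'|^2+s^2)^{-\alpha/2}\dd\xi'=Cs^{-1-\gamma}.
\end{equation}

\noindent$\diamond$ {\it The case $\gamma\ge2$.}
The velocity is constant on $(k+1)$-cells. The pairs $(a,a')$ that first fall into different cells at level $i$ have measure $2^{-i}$. By \eqref{sep} and \eqref{horiz},
$$|\cA[\nu]_t|\lesssim\sum_{i=1}^{k+1}2^{-i}(2^{-i}i^{-3})^{-1-\gamma}\lesssim W_k .$$
We take $\Lambda^2=0$ and let $\Xi^2$ be the reverse of $\cA[\nu]$.

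\medskip\noindent$\diamond$ {\it The case $\gamma<2$.}
Put $L:=2^k$, $\delta:=1/L$ and $\omega:=\omega_{2k}$. For a pair of labels, let $n$ be the distance between the indices of their $2k$-cells. Then $|v-v'|\le4n\delta$. We call the pair \emph{near} if $n\le L$ and $|x-x'|\le\delta$, and \emph{far} otherwise. At each time the pairs with $|x-x'|=\delta$ form a null set, so both parts of the flux are narrowly continuous.

By \eqref{sep} and \eqref{horiz}, the pairs with $n>L$ carry a flux of mass
$$\lesssim\omega^3L^{2\gamma}\sum_{L<n\le L^2}n^{-1-\gamma}\lesssim W_k .$$
The other far pairs carry mass $\lesssim\delta\cdot\delta^{-1-\gamma}\lesssim W_k$. We put the reverse of the far flux into $\Xi^2$.

Now fix the coordinate $\xi$ of the first point, and two $2k$-cells with $1\le n\le L$. Per unit of $\xi$, the flux between these cells is at most a constant times
$$e_1:=k^9L^{2\gamma-3}\quad\text{if }n=1,\qquad e_n:=\omega^3L^{2\gamma-3}n^{-\gamma}\quad\text{if }n\ge2 .$$
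Since $\gamma<2$,
\begin{equation}\label{en}
\sum_{n=1}^Lne_n\lesssim\omega^3L^{\gamma-1}\le W_k/L .
\end{equation}
There are $L^2$ cells of level $2k$. So the near flux has mass $\lesssim LW_k$, and the integral of $|p-p'|\le5n\delta$ against it is $\lesssim W_k$.

Let $(p,p')$ be a near pair with $v>v'$, where $p$ has label $(\xi,a)$. Let $Q$ be the $k$-cell containing $a$, and $a_Q$ its left endpoint. Put $\Phi_*(b):=\Phi(t,X(t,\xi,a_Q),b)$. Then
$$\Phi(p')-\Phi(p)=\big[\Phi(p')-\Phi_*(v'-\delta)\big]+\big[\Phi_*(v+\delta)-\Phi(p)\big]-\sum_{\substack{b\in\delta\Z\\ v'\le b\le v+\delta}}\big[\Phi_*(b)-\Phi_*(b-\delta)\big].$$
We integrate this identity against the near flux. The first two brackets correspond to dissipative pairs, of length $O(\delta)$ by \eqref{disp}. We put them into $\Lambda^2$, at a cost $\lesssim W_k$ per unit time.

For fixed $\xi$, $Q$ and $b$, let $\pi_b$ be the total weight, per unit of $\xi$, of the last bracket. A pair of cells at index distance $n$ contributes to $\pi_b$ only if $|v-b|\le5n\delta$. The cell $Q$ carries one period of the triangle wave, so only $O(n)$ of its $2k$-cells satisfy this condition. By \eqref{en}, $\pi_b\le\bar\pi:=CW_k/L$. Summing over $b\in\delta\Z\cap(-2,2]$, we have
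$$-\sum_b\pi_b\big[\Phi_*(b)-\Phi_*(b-\delta)\big]=\sum_b(\bar\pi-\pi_b)\big[\Phi_*(b)-\Phi_*(b-\delta)\big]+\bar\pi\big[\Phi_*(-2)-\Phi_*(2)\big].$$
The sum on the right is dissipative, with cost at most $4\bar\pi$, and goes into $\Lambda^2$. The last term has mass $\bar\pi$ and goes into $\Xi^2$. Integrating in $\xi$ and summing over the $L$ cells $Q$ completes the proof.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BB} M.~Bellieud and G.~Bouchitt\'e, Homogenization of elliptic problems in a fiber reinforced structure. Non local effects, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 26 (1998), 407--436.

\bibitem{BT} A.~S. Besicovitch and S.~J. Taylor, On the complementary intervals of a linear closed set of zero Lebesgue measure, \emph{J. London Math. Soc.} 29 (1954), 449--459.

\bibitem{CES} M.~Camar-Eddine and P.~Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence, \emph{Math. Models Methods Appl. Sci.} 12 (2002), 1153--1176.

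\bibitem{Ca} L.~Carleson, Sets of uniqueness for functions regular in the unit circle, \emph{Acta Math.} 87 (1952), 325--345.

\bibitem{CCMP} J.~A. Carrillo, Y.-P. Choi, P.~B. Mucha and J.~Peszek, Sharp conditions to avoid collisions in singular Cucker-Smale interactions, \emph{Nonlinear Anal. Real World Appl.} 37 (2017), 317--328.

\bibitem{CCT} J.~A. Carrillo, Y.-P. Choi and E.~Tadmor, Lagrangian formulation and Eulerian closure in alignment dynamics, arXiv:2604.10253.

\bibitem{CFP} Y.-P. Choi, M.~Fabisiak and J.~Peszek, Alignment with nonlinear velocity couplings: collision-avoidance and micro-to-macro mean-field limits, arXiv:2409.10501.

\bibitem{CS} F.~Cucker and S.~Smale, Emergent behavior in flocks, \emph{IEEE Trans. Automat. Control} 52 (2007), 852--862.

\bibitem{DS} C.~De Lellis and L.~Sz\'ekelyhidi, Jr., The Euler equations as a differential inclusion, \emph{Ann. of Math.} 170 (2009), 1417--1436.

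\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, revised edition, CRC Press, 2015.

\bibitem{FP} M.~Fabisiak and J.~Peszek, Inevitable monokineticity of strongly singular alignment, arXiv:2211.01448. Statements are cited from the arXiv version.

\bibitem{IN} O.~Ivrii and A.~Nicolau, Beurling-Carleson sets, inner functions and a semi-linear equation, arXiv:2210.01270.

\bibitem{JR} P.-E. Jabin and T.~Rey, Hydrodynamic limit of granular gases to pressureless Euler in dimension 1, \emph{Quart. Appl. Math.} 75 (2017), 155--179.

\bibitem{KK} M.-J. Kang and J.~Kim, Propagation of the mono-kinetic solution in the Cucker-Smale-type kinetic equations, arXiv:1909.07525.

\bibitem{Sh} R.~Shvydkoy, On kinetic alignment models with rough communication kernel, arXiv:2610.41047.

\end{thebibliography}
}

\end{document}
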